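# Exact localization length exponent at a Dirac plateau transition on quenched quantum gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of random networks indicate that geometric disorder changes the localization length exponent $\nu$ of quantum Hall transitions, and the change has been attributed to quenched two-dimensional quantum gravity. We prove that gravity has this effect at the Dirac plateau transition, and we compute the exponent. For a fermion of constant mass $m$ on a Liouville surface, the localization length in geodesic distance scales as $|m|^{-\nu}$ with $\nu=1/[d_\gamma(1-\Delta)]$. Here $d_\gamma$ is the fractal dimension of the surface and $\Delta$ is the KPZ dimension of the mass operator. For pure gravity the flat value $\nu=1$ becomes $\nu=(5+\sqrt{13})/12$. The KPZ relation is not assumed. The exponent persists for a class of random magnetic and scalar potentials, and it bounds the localization length from above in an arbitrary magnetic field. The generic strong-disorder fixed point is not treated.

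*Introduction.* At the integer quantum Hall (IQH) transition the localization length diverges with an exponent $\nu$. Experiments give $\nu\approx2.38$ [1], while the regular Chalker–Coddington (CC) network gives $\nu\approx2.6$ [2]. Gruzberg, Klümper, Nuding and Sedrakyan [3] simulated a network with randomly opened nodes and found $\nu=2.374\pm0.018$. They argued that in the continuum a random network becomes a Dirac fermion coupled to random potentials and to quenched two-dimensional quantum gravity (2DQG). They proposed that exponents then change according to the Knizhnik–Polyakov–Zamolodchikov (KPZ) relation [4], and left open whether this accounts for $\nu$.

Later simulations supported the change of $\nu$ [5]. In symmetry class C, where the network maps to percolation, loop equations confirmed the KPZ relation for the hull exponents, and a companion work treats the volume of the clusters [6]. For free fermions, quenched KPZ exponents were predicted in the Ising language and tested numerically [7]. The massive Majorana field has also been coupled to Liouville theory, with the gravitational dressing of the mass as an input [8]. We know of no derivation of the rate at which transmission decays with geodesic distance for a quantum Hall model on 2DQG.

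We obtain three results. (1) For the Dirac description of the plateau transition [9] on quenched 2DQG, we prove matching upper and lower bounds on the localization length. They give $\nu$ exactly and establish the KPZ proposal of Ref. [3] for this transition. (2) We show that no magnetic field can increase the localization length beyond this scaling. (3) We extend the exact exponent to a family of random potentials in the unitary class A.

These results concern the continuum model. We do not derive the value $2.37$, and we do not treat disorder that closes the local gap, as it does in the CC network.

*Random surfaces.* Fix $\gamma\in(0,2)$ and put $Q=2/\gamma+\gamma/2$. Pure gravity, the case proposed in Ref. [3], is $\gamma=\sqrt{8/3}$. Let $h$ be the whole-plane Gaussian free field with zero average on the unit circle, and let $\mu=e^{\gamma h}d^2z$ be the Liouville area measure. We cut off the geometry with the quantum balls of Ref. [10]:

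$$
\ell_\varepsilon(z)=\sup\{r:\mu(B_r(z))\le\varepsilon\},\qquad ds=\frac{|dz|}{\ell_\varepsilon(z)}. \tag{1}
$$

The function $\ell_\varepsilon$ is 1-Lipschitz and plays the role of a local lattice spacing. Each cell of quantum area $\varepsilon$ has unit size, like one node of a network.

The sample is the annulus $\mathcal A=\{1<|z|<e\}$. With $z=e^{x+iy}$ it is a cylinder, $0<x<1$. Let $L_\varepsilon$ be the geodesic distance between its two ends. It follows from Ref. [11] that

$$
L_\varepsilon=\varepsilon^{-1/d_\gamma+o(1)}, \tag{2}
$$

where $d_\gamma$ is the fractal dimension of the surface. For pure gravity $d_\gamma=4$.

*Dirac fermions and transmission.* On this surface we place a Dirac fermion with constant mass $m$, gauge potential $A$ and scalar potential $V$. This is the covariant action of Ref. [3] in conformal gauge. In cylinder coordinates the conformal factor is $e^\sigma=|z|/\ell_\varepsilon$. After rescaling the spinor $\psi=(p,q)$ by $e^{\sigma/2}$, the zero-energy equation is

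$$
\big[\sigma_1(-i\partial_x-A_x)+\sigma_3(-i\partial_y-A_y)+e^\sigma(m\sigma_2+V)\big]\psi=0 .
$$

Equivalently,

$$
\partial_x\psi=i\sigma_2\partial_y\psi+(iA_x+A_y\sigma_2)\psi+\sigma_3\mathcal M\psi,\qquad \mathcal M=e^\sigma(m+V\sigma_2). \tag{3}
$$

We take $\psi$ periodic in $y$. The right- and left-moving amplitudes are $\psi_\pm=(p\pm q)/\sqrt2$. With ideal contacts [12], the largest transmission eigenvalue is

$$
T=\sup\frac{\|\psi_+(1)\|^2}{\|\psi_+(0)\|^2},
$$

where the supremum runs over solutions with $\psi_-(1)=0$. Here $\psi(x)$ is the restriction to a circle of constant $x$, and norms are $L^2$ norms in $y$. As usual we write $T=1/\cosh^2\Gamma$ and define the localization length by $\xi=L_\varepsilon/\Gamma$. On a flat cylinder with $A=V=0$ this gives $\xi=1/|m|$.

Define

$$
\alpha=Q-\sqrt{Q^2-2},\qquad \beta=\alpha/\gamma,\qquad \nu=\frac1{\beta d_\gamma}. \tag{4}
$$

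Then $\alpha Q-\alpha^2/2=1$, $\alpha<1$ and $\beta<1/2$. The number $\Delta=1-\beta$ solves the KPZ equation $\frac{\gamma^2}4\Delta^2+(1-\frac{\gamma^2}4)\Delta=\frac12$.

**Theorem.** Let $|m|=\varepsilon^a$ with $a$ fixed, and let $\varepsilon\to0$. All limits, including $o(1)$, are in probability. The potentials are real and may depend on $\varepsilon$ and on the surface.

1. Let $A=V=0$. If $0<a<\beta$, then $\xi=|m|^{-\nu+o(1)}$. If $a>\beta$, then $T\to1$.
2. Let $0<a<\beta$. For any bounded $A$, however large, and any $V$ with $|V|\le|m|/2$, we have $\xi\le|m|^{-\nu+o(1)}$.
3. Let $0<a<\beta$, $A=\lambda(-\partial_y\varphi,\partial_x\varphi)$ and $V=\lambda v$. Assume that $\varphi$ is Lipschitz, vanishes on the contacts and is bounded independently of $\varepsilon$, and that $|v|\le|m|/2$. Let the overall strength $\lambda$ be uniform on $[0,1]$ and independent of $h,\varphi,v$. Then $\xi=|m|^{-\nu+o(1)}$.

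The range $0<a<\beta$ is the whole scaling window, since $\xi$ reaches the sample length at $a=\beta$. For pure gravity $\Delta=(\sqrt{13}-1)/4$, and

$$
\nu=\frac{5+\sqrt{13}}{12}\approx0.717 . \tag{5}
$$

*Origin of the exponent.* We outline the argument here and give the proofs in the Supplemental material. The main tool is the stream function of the current. For a positive Lipschitz function $M$, let $H$ solve

$$
\nabla^2H=2M|\nabla H|,\qquad H|_{x=0}=0,\quad H|_{x=1}=1, \tag{6}
$$

and put $\Phi(x)=\oint\partial_xH\,dy$.

**Proposition 1.** If $\mathcal M\ge M$, then $T\le4\Phi(0)$ for every bounded $A$. If $\mathcal M=M$ and $A=0$, then also $T\ge\Phi(0)/\Phi(1)$.

The function $H$ is the continuum form of Smirnov's primitive of a squared fermion, whose massive version is known from the Ising model [13]. Its use here is to replace wave interference by a maximum principle.

Equation (6) is conformally covariant, and in the coordinate $z$ the mass is $M=m/\ell_\varepsilon$. We show that a disc of radius $r$ and quantum area $\delta$ carries total mass about $mr(\delta/\varepsilon)^\beta$. The power $\beta$ arises because the $\beta$-th moment of the area of a small disc is proportional to its radius. The disc is transparent when its mass is much less than $r$, and opaque when it is much larger. A localization cell therefore contains $|m|^{-1/\beta}$ nodes and has geodesic size $|m|^{-1/(\beta d_\gamma)}$. Counting such cells is analogous to Shen's description of Schrödinger Green functions by a critical radius [14].

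*Other symmetry classes.* For $A=V=0$, Eq. (3) is real and describes the Majorana fermion of the thermal quantum Hall transition in class D. Part 1 proves the KPZ shift predicted for it in Ref. [3], when the only disorder is geometric. The product $\nu d_\gamma=(5+\sqrt{13})/3$ agrees with the quenched prediction of Ref. [7]. At $\gamma=\sqrt3$ we get $\nu d_\gamma=3$, the value for the Ising model on annealed planar maps [15].

The potentials in part 3 break particle–hole symmetry, so those models belong to class A. For example, $\varphi$ can be a sum of cell-sized bumps with bounded random amplitudes. This gives a random magnetic field whose strength does not decrease with $m$.

*Discussion and outlook.* A bounded deformation of a flat surface does not change $\nu$. Indeed, if $M$ lies between two constants, Proposition 1 and comparison with the explicit solutions of Eq. (6) give $\nu=1$. The shift in Eq. (5) thus comes from unbounded fluctuations of the conformal factor.

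One may conjecture that the rule $\nu=1/[d_\gamma(1-\Delta)]$ also holds at the CC fixed point. With flat exponent $2.6$ and pure gravity it would give a geodesic exponent near $2.06$, rather than $2.37$. We have not proved this extension. Our method needs a local mass of definite sign, and removing that restriction is the main open problem.

*In summary*, quenched gravity changes the localization length exponent of the Dirac plateau transition. The new exponent is fixed by the KPZ dimension of the mass and the fractal dimension of the surface.

## Supplemental material

Throughout, $c$ and $C$ are positive constants independent of $\varepsilon$. The substitution $\psi(x,y)\to\sigma_1\psi(x,-y)$ reverses the sign of $m$. It preserves $T$, the hypotheses on the potentials and the law of the surface. We therefore take $m>0$.

### A. Transmission and the stream function

Put $j_x=\psi^\dagger\sigma_1\psi=2\,\mathrm{Re}\,\bar pq$ and $j_y=\psi^\dagger\sigma_3\psi=|p|^2-|q|^2$. Then $|j|\le|\psi|^2$. For real $A$ and any bounded matrix $\mathcal M$, Eq. (3) gives

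$$
\partial_xj_y-\partial_yj_x=2\,\mathrm{Re}\,\psi^\dagger\mathcal M\psi. \tag{S1}
$$

Integrating over the cylinder,

$$
\|p(0)\|^2+\|q(1)\|^2+2\int\mathrm{Re}\,\psi^\dagger\mathcal M\psi=\|p(1)\|^2+\|q(0)\|^2. \tag{S2}
$$

If $\mathcal M$ is a real combination of $1$ and $\sigma_2$, then $\nabla\cdot j=0$. More generally, for two solutions the form

$$
\omega(\psi,\psi')=\oint\psi^\dagger\sigma_1\psi'\,dy=\langle\psi_+,\psi'_+\rangle-\langle\psi_-,\psi'_-\rangle
$$

is then independent of $x$.

We use three boundary problems, with data $g\in H^{1/2}$:

- (I) $\psi_+(0)=g$ and $\psi_-(1)=0$;
- (II) $q(0)=0$ and $\psi_+(1)=g$;
- (III) $q(0)=0$ and $p(1)=g$.

Each is elliptic of index zero in $H^1$. To see this, set $A=\mathcal M=0$. The problem splits into $2\times2$ problems for the Fourier modes. These are invertible for nonzero modes, because a real boundary condition annihilates neither eigenvector $(1,\pm i)$ of $\sigma_2$. The omitted terms are compact.

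If $\mathcal M$ has positive Hermitian part, Eq. (S2) gives uniqueness for (III). For (I) and (II) with $g=0$, current conservation shows that the right side of Eq. (S2) vanishes, and uniqueness follows again. So all three problems are uniquely solvable. For smooth $g$ the solutions lie in $W^{1,s}$ for every finite $s$.

Equation (6) can be read as a linear equation with drift of size at most $2M$. The maximum principle, the Harnack inequality and the Hopf lemma therefore apply. The $W^{2,s}$ estimates and the Leray–Schauder theorem give a solution, which is $C^2$ up to the boundary [16]. The difference $w$ of a subsolution and a supersolution satisfies $\nabla^2w\ge-2M|\nabla w|$, so the comparison principle holds.

**Proof of Proposition 1.** *Upper bound.* Let $\psi$ solve (I) with data $g$, and let $\psi'$ solve (II) with smooth data $g'$.

The solution $\psi'$ carries no net current. Hence $\|\psi'(1)\|^2=2\|g'\|^2$, and there is a single-valued $H'$ with $\nabla H'=(j'_y,-j'_x)$ and $H'=0$ at $x=0$. By Eq. (S1), $H'$ is a subsolution of Eq. (6), and $\oint j'_y\,dy$ increases with $x$.

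On the circle $x=1$, the mean of $H'$ is thus at most $\|\psi'(1)\|^2/2\pi$. Its oscillation there is at most $\|\psi'(1)\|^2/2$. Comparison gives $H'\le2\|g'\|^2H$. Differentiating at $x=0$, we get $\|p'(0)\|^2\le2\|g'\|^2\Phi(0)$.

Conservation of $\omega$ gives $\langle\psi_+(1),g'\rangle=\langle q(0),p'(0)\rangle$. Since $\|q(0)\|\le\sqrt2\|g\|$ and $g'$ is arbitrary, $T\le4\Phi(0)$.

*Lower bound.* We first show that, for real potentials and $\mathcal M>0$, every nonzero solution $\psi^*$ with $q^*(0)=0$ satisfies

$$
T\ge\|\psi^*(0)\|^2/\|\psi^*(1)\|^2. \tag{S3}
$$

Let $\psi$ solve (I) with $g=\psi^*_+(0)=\psi^*_-(0)$. The integral $\oint j_y\,dy=2\,\mathrm{Re}\langle\psi_+,\psi_-\rangle$ increases with $x$ and vanishes at $x=1$. So $\mathrm{Re}\langle g,\psi_-(0)\rangle\le0$. Evaluating $\omega(\psi^*,\psi)$ at both ends gives

$$
\|g\|^2\le\|\psi^*_+(1)\|\,\|\psi_+(1)\|\le\|\psi^*_+(1)\|\sqrt T\,\|g\|.
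$$

Because $\psi^*$ carries no net current, $\|\psi_+^*\|^2=\|\psi^*\|^2/2$ at both ends. This proves Eq. (S3).

Now let $\mathcal M=M$, $A=0$ and $F=\partial_xH-i\partial_yH$. Then $(\partial_x+i\partial_y)F=2M|F|$. By the similarity principle [17], the zeros of $F$ are isolated and have positive index. By the Hopf lemma, $F>0$ on both boundary circles. The argument principle then shows that $F$ has no zeros, and $F$ has a single-valued square root $p_*+iq_*$.

This root obeys $(\partial_x+i\partial_y)(p_*+iq_*)=M(p_*-iq_*)$, which is Eq. (3). At both ends $q_*=0$ and $\|p_*\|^2=\Phi$. Equation (S3) completes the proof. ∎

### B. Two local estimates

For $F\ge0$ define the Kato norm

$$
\kappa(F)=\sup_z\int\frac{F(w)}{|z-w|}\,d^2w .
$$

It is unchanged when lengths are divided by $r$ and $F$ is multiplied by $r$. Let $B$ be the unit disc. The first lemma follows the method of Cranston and Zhao [18].

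**Lemma 2.** There is $\kappa_0>0$ with the following property. If $H\in C^2(\bar B)$ is positive, $\nabla^2H=2M|\nabla H|$, and $\kappa:=\kappa(M1_B)\le\kappa_0$, then $|\nabla H(0)|\le CH(0)$.

*Proof.* Put $U(z)=\oint_{\partial B}H(\zeta)|z-\zeta|^{-2}|d\zeta|$. The harmonic extension of the boundary values of $H$ is $H_0=(1-|z|^2)U/2\pi$, and $|\nabla H_0|\le U/\pi$. With $G$ the Dirichlet Green function,

$$
H=H_0-2\int G\,M|\nabla H|,\qquad |\nabla_zG(z,w)|=\frac{1-|w|^2}{2\pi|1-z\bar w||z-w|}.
$$

Let $|\zeta|=1$, and distinguish the cases $|w-\zeta|\gtrless|z-\zeta|/2$. This gives

$$
\frac{|\nabla_zG(z,w)|}{|w-\zeta|^2}\le\frac C{|z-\zeta|^2}\Big(\frac1{|z-w|}+\frac1{|w-\zeta|}\Big).
$$

Hence the finite number $N=\sup|\nabla H|/U$ satisfies $N\le1/\pi+C\kappa N$. So $N\le1$ for small $\kappa$.

We also have $G(0,w)|w-\zeta|^{-2}\le C(|w|^{-1}+|w-\zeta|^{-1})$. Therefore $H(0)\ge(1/2\pi-C\kappa)U(0)$, and the lemma follows. ∎

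**Lemma 3.** Let $\theta$ and $\eta$ be small, and put $\Lambda=2\theta^{-2}$. Suppose that each square $S$ of a grid of mesh $\eta$ meeting $B$ supports a function $0\le F_S\le M$ with

$$
\int F_S=\Lambda\eta^2,\qquad \kappa(F_S)+\Lambda\eta\log(1/\eta)\le c\,\theta,
$$

where $c$ is a small absolute constant. Let $u$ be continuous and subharmonic on $\bar B$, with $0\le u\le b_1$ and $\nabla^2u\ge2M|\nabla u|$ wherever $u>0$. If $u\le b_0$ on a curve joining a point $w_0$ with $|w_0|=1/4$ to $\partial B$, then $u(0)\le b_0+C\theta b_1$.

*Proof.* We construct a supersolution in the annulus $\theta^2<s<3/4$, where $s=|w-w_0|$. Put

$$
P_0=\theta s+8(2s-1)_+^3,\qquad b=\partial_sP_0\ge\theta .
$$

In this annulus $\nabla^2P_0\le(14\theta^{-1/2}+\theta^{-2})b\le\Lambda b$.

Let $P_1$ be the Newtonian potential with $\nabla^2P_1=b\sum_S(F_S-\Lambda1_S)$, shifted so that $P_1(w_0)=0$. We estimate $\nabla P_1$ at a point of $B$. Squares within distance $3\eta$ contribute at most $C(\max_S\kappa(F_S)+\Lambda\eta)$. Each $F_S-\Lambda1_S$ has zero mean and $b$ is Lipschitz, so a square at a larger distance $R$ contributes at most $C\Lambda\eta^3/R^2$. Summing gives $|\nabla P_1|\le\theta/4$.

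For $P=P_0+P_1$ it follows that $\nabla^2P\le Mb\le2M|\nabla P|$ in the annulus. Moreover $P\ge0$, $P\ge1$ at $s=3/4$, and $P(0)\le\theta$.

On the circle $s=\theta^2$, Beurling's estimate for subharmonic functions gives $u\le b_0+C\theta b_1$. So $u\le b_0+C\theta b_1+b_1P$ on both boundary circles. Wherever this inequality fails we have $u>0$, so the comparison principle extends it to the whole annulus. Evaluate it at $0$. ∎

### C. Estimates for the random geometry

Let $h_r(z)$ be the circle average of $h$, and put $W(z,r)=r^Qe^{h_r(z)}$. Let $D$ be the Liouville metric, a continuous geodesic metric on the plane [19], and put $\chi=\gamma/d_\gamma$. By scale and translation covariance, the laws of

$$
\mu(B_r(z))/W(z,r)^\gamma\qquad\text{and}\qquad D(z+r\,\cdot\,,z+r\,\cdot\,)/W(z,r)^\chi
$$

do not depend on $z$ or $r$. We use the following published facts.

- Almost surely, for small $r$ and uniformly on bounded sets, $W(z,r)$, $\mu(B_r(z))$ and the $D$-diameter of $B_r(z)$ all lie between $r^C$ and $r^c$ (Refs. [20, 21] and Theorem 1.7 of Ref. [22]). In particular $\delta^C\le\ell_\delta\le\delta^c$ for small $\delta$.
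- The area of a disc has all negative moments. For a zero-boundary field in $B$ and $s\le1/2$, one has $\mathbb E\,\mu(B_s)^\beta\le Cs^{\gamma Q\beta-\gamma^2\beta^2/2}=Cs$ [21].
- The $D$-distance between two disjoint continua, measured inside a connected open set, has moments of all real orders (Theorem 1.9 of Ref. [22]).
- The least number $N_\delta$ of discs of area $\mu\le\delta$ covering a path across $\mathcal A$ is almost surely $\delta^{-1/d_\gamma+o(1)}$, and $d_{\sqrt{8/3}}=4$ (Theorems 1.4 and 1.2 of Ref. [11]).

Equation (2) follows from the last fact. Leaving the disc $B_{\ell_\delta(z)}(z)$ from its center costs geodesic length at least $\log2$, so $N_\delta\le C(L_\delta+1)$. Conversely, inside a disc of area at most $\delta$, the function $\ell_\delta$ is at least the distance to the boundary and at least $\delta^C$. Any two points of the disc can therefore be joined through its center at cost $C\log(1/\delta)$. So $L_\delta\le CN_\delta\log(1/\delta)$.

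Fix any constant $C_0$. The remaining estimates of this section hold with probability tending to one, simultaneously for all points in $B_{C_0}(0)$ and all radii in $[\varepsilon^{C_0},C_0]$. The symbol $K$ denotes a deterministic factor $\varepsilon^{-o(1)}$ with $K\ge\log(1/\varepsilon)$. By a diagonal argument, it suffices to prove a bound with $K=\varepsilon^{-\zeta}$ for each fixed $\zeta>0$.

**(G1)** If $s\le r$ and $|w-z|\le2r$, then

$$
|h_s(w)-h_r(z)|\le C\sqrt{\log(1/\varepsilon)\,(1+\log(r/s))}.
$$

In particular, $W(w,s)=\varepsilon^{o(1)}W(z,r)$ whenever $s/r=\varepsilon^{o(1)}$.

**(G2)** $\mu(B_r(z))\ge K^{-1}W(z,r)^\gamma$.

**(G3)** The $D$-distance between $\partial B_{r/8}(z)$ and $\partial B_{r/4}(z)$ is at least $K^{-1}W(z,r)^\chi$. There is a loop in $B_{2r}(z)\setminus B_r(z)$ surrounding $z$, and a path from $\partial B_{r/2}(z)$ to $\partial B_{2r}(z)$, each of $D$-length at most $KW(z,r)^\chi$.

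These follow from union bounds over a net of polynomially many centers and radii. For (G1), the difference is Gaussian with variance at most $\log(r/s)+C$. The oscillation between neighboring net points has a Gaussian tail, by scale invariance and the Borell–TIS inequality. For (G2) and (G3), apply the moment bounds to slightly adjusted discs and annuli, and then use (G1). The loop is assembled from finitely many crossings of overlapping sectors.

The next two lemmas determine the mass of a disc.

**Lemma 4.**

$$
\int_{B_r(z)}\frac{d^2w}{\ell_\varepsilon(w)}\le Kr\Big(1+\frac{\mu(B_{10r}(z))}\varepsilon\Big)^\beta .
$$

*Proof.* Points with $\ell_\varepsilon\ge r/2$ contribute at most $2\pi r$. For any other point there is a dyadic $s<r$ with $\ell_\varepsilon(w)<s\le2\ell_\varepsilon(w)$. Then $\mu(B_s(w))>\varepsilon$, so

$$
1/\ell_\varepsilon(w)\le2\varepsilon^{-\beta}s^{-1}\mu(B_s(w))^\beta .
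$$

Only $O(\log(1/\varepsilon))$ values of $s$ occur. It therefore suffices to bound

$$
Z=\int_{B_r(z)}s^{-1}\mu(B_s(w))^\beta\,d^2w .
$$

Fix $W_*>0$. Let $E$ be the event that $\mu(B_{2r}(z))\le W_*^\gamma$ and that $W(w,\rho)\le W_*$ for all $w\in B_r(z)$ and $\rho\in[s,r]$. We claim that for every integer $n\ge2$,

$$
\mathbb E[Z^n;E]\le C_n\big(rW_*^\alpha\log(1/\varepsilon)\big)^n. \tag{S4}
$$

Take $w_1,\dots,w_n\in B_r(z)$, and let $\rho_i$ be half the distance from $w_i$ to the nearest other point. The discs $B_{\rho_i}(w_i)$ are disjoint. On $E$, the $i$-th factor of $Z^n$ is at most $s^{-1}W_*^\alpha$. When $\rho_i\ge2s$ it is also at most $s^{-1}W_*^\alpha R_i^\beta$, where

$$
R_i=\mu(B_s(w_i))/W(w_i,\rho_i)^\gamma .
$$

The ratio $R_i$ is unchanged by adding a constant to $h$. By the Markov property, in each disc $h$ is a harmonic function plus a zero-boundary field. The zero-boundary fields are independent of each other and of the harmonic parts. Each of them contributes at most $Cs/\rho_i$ to the expectation of $\prod R_i^\beta$. The harmonic parts enter through their oscillations on the discs of half radius. These have Gaussian tails with a scale-independent law, so by Hölder's inequality they contribute at most $C_n$. Thus

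$$
\mathbb E[Z^n;E]\le C_nW_*^{\alpha n}\int\prod_i\sum_{k\ne i}\frac1{|w_i-w_k|+s}\;\prod_i d^2w_i .
$$

Expand the product. Each term defines a directed graph $i\mapsto k(i)$, whose components are cycles with trees attached. Integrating a tree vertex gives at most $Cr$. A cycle of length $l\ge2$ gives at most the $l$-th power of the Hilbert–Schmidt norm of the kernel, and that norm is at most $Cr\sqrt{\log(1/\varepsilon)}$. This proves Eq. (S4).

Since $n$ is arbitrary, Markov's inequality and a union bound give $Z\le KrW_*^\alpha$ on $E$. This holds simultaneously for a polynomial net of discs, all dyadic $s$, and all dyadic $W_*^\gamma\in[\varepsilon,1/\varepsilon]$. By (G2), $E$ occurs for such a value with $W_*^\gamma\le2K(\varepsilon+\mu(B_{2r}(z)))$. Finally, every $B_r(z)$ lies in a net disc whose double lies in $B_{10r}(z)$. Enlarging $K$ gives the lemma. ∎

**Lemma 5.** Every dyadic square $S$ of side $r$ and center $z$ with $W(z,r)^\gamma\ge K\varepsilon$ supports a function $0\le F\le1/\ell_\varepsilon$ such that

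$$
\int F\ge K^{-1}r\Big(\frac{W(z,r)^\gamma}\varepsilon\Big)^\beta,\qquad \kappa(F)\le\frac Kr\int F .
$$

*Proof.* Put $N=\lceil\log^2(1/\varepsilon)\rceil$, $\rho=r/4N$ and $b=\log^{2/3}(1/\varepsilon)$. Choose $N$ subsquares of $S$ of side $\rho$ at mutual distance at least $3\rho$. For an integer $1\le t\le C\log(1/\varepsilon)$, set $s=\rho e^{-t}$ and

$$
X(w)=h_s(w)-h_\rho(w),\qquad Y(w)=e^{\alpha X(w)-\alpha^2t/2}\,1\{|X(w)-\alpha t|\le b\}.
$$

The variable $X(w)$ is centered Gaussian with variance $t$. Such increments in disjoint discs are uncorrelated, so different subsquares are independent. Within one subsquare the covariance is at most $\log(3\rho/|w-w'|)$. A Gaussian shift therefore gives

$$
\mathbb EY(w)\ge\tfrac12,\qquad \mathbb E\,Y(w)Y(w')\le(3\rho/|w-w'|)^{\alpha^2}.
$$

Since $\alpha<1$, the Paley–Zygmund and Markov inequalities show that, with probability at least $c$, a given subsquare satisfies

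$$
\int Y\ge\frac{\rho^2}4,\qquad \iint\frac{Y(w)Y(w')}{|w-w'|}\le C\rho^3 .
$$

The probability that all $N$ subsquares fail is at most $(1-c)^N$. So we may assume that one succeeds, for every $S$ and every $t$.

Restrict $Y$ to the closed part of this subsquare where its potential $\int Y(w')|w-w'|^{-1}d^2w'$ is at most $8C\rho$. The restriction $\tilde Y$ has mass at least $\rho^2/8$. Its potential at any point is at most twice that at the nearest point of this closed set, so $\kappa(\tilde Y)\le16C\rho$.

Where $Y>0$ we have $W(w,s)\ge W(w,\rho)e^{-(Q-\alpha)t-b}$. By (G1) and (G2), there is $K'=\varepsilon^{-o(1)}$ such that at these points

$$
\mu(B_s(w))>W(z,r)^\gamma e^{-\gamma(Q-\alpha)t}/K' .
$$

Take the largest integer $t$ for which the right side is at least $\varepsilon$. It is positive if $K$ is large enough. Then $\ell_\varepsilon(w)\le s$ wherever $Y>0$.

Since $Y\le e^{\alpha^2t/2+\alpha b}$, the function $F=s^{-1}e^{-\alpha^2t/2-\alpha b}\,\tilde Y$ is at most $1/\ell_\varepsilon$. Using $1-\alpha^2/2=\alpha(Q-\alpha)$, we find

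$$
\int F\ge\frac\rho8\,e^{\alpha(Q-\alpha)t-\alpha b}=\varepsilon^{o(1)}\,r\,\big(W(z,r)^\gamma/\varepsilon\big)^\beta .
$$

Also $\kappa(F)\le(C/\rho)\int F$, and $r/\rho=\varepsilon^{o(1)}$. ∎

### D. Proof of the Theorem

We work on the event of Section C, with $C_0$ large and one common $K$. Let $0<a<\beta$, and fix a small $\zeta>0$.

**Upper bound on the transmission.** Let $H$ solve Eq. (6) with $M=m/(2\ell_\varepsilon)$ in the coordinate $z$. Proposition 1 gives $T\le4\Phi(0)$ for all the potentials in the Theorem. Extend $H$ by zero to the unit disc. It is then subharmonic on $|z|<e$. Put

$$
\delta=\varepsilon^{1-a/\beta-\zeta},\qquad W_*=\delta^{1/\gamma},\qquad \tau_-=K^{-1}W_*^\chi,\qquad \tau_+=K^3W_*^\chi .
$$

Let $\tau(z)$ be the $D$-distance from $z$ to the closed unit disc. Let $t_1>0$ be the minimum of $\tau$ on $|z|=2$. Define $\hat H(t)$ as the supremum of $H$ over $\{\tau\le t\}$, with $\hat H=0$ for $t\le0$. We claim that for $t\le t_1$,

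$$
\hat H(t)\le\hat H(t-\tau_-)+CK^{-5}\hat H(t+\tau_+). \tag{S5}
$$

Take $z$ with $0<\tau(z)\le t$. Let $r$ be the smallest radius with $W(z,r)=W_*$, so that $\varepsilon^C\le r\le\varepsilon^c$. We check the three hypotheses of Lemma 3 in the disc $B_r(z)$.

*Bound on the disc.* At all smaller radii $W\le W_*$. Concatenate the loops and paths of (G3) at radii $r,r/2,\dots$ down to $\varepsilon^{C_0}$. The $D$-diameter of the last disc is at most $W_*^\chi$. So the loop surrounding $B_r(z)$ lies within $D$-distance $\tau_+$ of $z$. By subharmonicity, $H\le\hat H(t+\tau_+)$ on $B_r(z)$.

*Bound on a curve.* Follow a $D$-geodesic from $z$ to the unit disc, and continue it radially to the origin. After this curve first meets $\partial B_{r/4}(z)$, each of its points either lies in the closed unit disc or has $\tau\le t-\tau_-$, by (G3). So $H\le\hat H(t-\tau_-)$ on that part of the curve.

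*Mass.* Rescale $B_r(z)$ to the unit disc. Put $\theta=K^{-5}$, so that $\Lambda=2K^{10}$, and use dyadic squares whose rescaled side $\eta$ is of order $K^{-17}$. By (G1), each of these squares has $W=\varepsilon^{o(1)}W_*$. Lemma 5 then supplies in each square a function below $M$ of rescaled mass at least

$$
\varepsilon^{o(1)}m(\delta/\varepsilon)^\beta=\varepsilon^{-\beta\zeta+o(1)} .
$$

This exceeds $\Lambda\eta^2$. Multiply the function by a constant so that its mass is exactly $\Lambda\eta^2$. Its Kato norm is then at most $K\Lambda\eta=O(K^{-6})$, which is much smaller than $\theta$. The same is true of $\Lambda\eta\log(1/\eta)$.

Lemma 3 now gives Eq. (S5).

Let $S_*=\sup_{t\le t_1}\hat H(t)e^{-t/\tau_+}$. Since $\hat H\le1$, Eq. (S5) implies

$$
S_*\le\big(e^{-K^{-4}}+CeK^{-5}\big)\max\big(S_*,e^{-t_1/\tau_+}\big).
$$

The prefactor is less than one, so $S_*\le e^{-t_1/\tau_+}$.

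Choose $x_0>0$, independent of $\varepsilon$, such that $\tau\le t_1/2$ on the circle $x=x_0$. Since $\Phi$ is increasing,

$$
\Phi(0)\le\frac1{x_0}\oint H(x_0,y)\,dy\le\frac{2\pi}{x_0}\,e^{-t_1/2\tau_+}.
$$

Now $W_*^\chi=\delta^{1/d_\gamma}$, and $\zeta$ is arbitrary. Hence

$$
\Gamma\ge\varepsilon^{-(1-a/\beta)/d_\gamma+o(1)}. \tag{S6}
$$

Together with Eq. (2), this proves part 2.

**Lower bound on the transmission.** Now let $H$ solve Eq. (6) with $M=m/\ell_\varepsilon$, and put $\delta=\varepsilon^{1-a/\beta+\zeta}$.

Consider a disc $B_r(z)$ with $r\le\ell_\delta(z)/30$. To estimate the Kato norm of $M$ on it, split the integral into dyadic annuli and apply Lemma 4 to each. Radii below $\varepsilon^{C_0}$ contribute $o(1)$, because $M\le\varepsilon^{-C}$. The result is

$$
\kappa(M1_{B_r(z)})\le CK\log(1/\varepsilon)\,m(1+\delta/\varepsilon)^\beta+o(1). \tag{S7}
$$

This tends to zero, since $m(\delta/\varepsilon)^\beta=\varepsilon^{\beta\zeta}$. Lemma 2 therefore gives

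$$
|\nabla\log H(z)|\le\frac C{\min(\ell_\delta(z),\operatorname{dist}(z,\partial\mathcal A))}. \tag{S8}
$$

Choose $\bar M=\varepsilon^{-C}$ much larger than both $M$ and $1/\ell_\delta$. The function $(e^{2\bar Mx}-1)/(e^{2\bar M}-1)$ is a subsolution of Eq. (6). Comparison gives $\Phi(1)\le C\bar M$, and $H\ge c$ on the circle $x=1-1/\bar M$. At the scale $1/\bar M$ the drift is of order one. The Harnack inequality and the Hopf lemma at that scale give $\Phi(0)\ge cH(1/\bar M,y)$ for every $y$.

Take a shortest path across $\mathcal A$ in the metric $|dz|/\ell_\delta$. Keep the part that starts at its last point within distance $\ell_\delta/2$ of the inner contact, and ends at the next point within distance $\ell_\delta/2$ of the outer contact. Extend its ends radially to the circles $x=1/\bar M$ and $x=1-1/\bar M$. Integrating Eq. (S8) along this path gives

$$
\log\frac{\Phi(1)}{\Phi(0)}\le CL_\delta+C\log(1/\varepsilon).
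$$

By Eq. (2), and because $\zeta$ is arbitrary,

$$
\log\frac{\Phi(1)}{\Phi(0)}\le\varepsilon^{-(1-a/\beta)/d_\gamma+o(1)}. \tag{S9}
$$

For $A=V=0$, Proposition 1 turns this into the reverse of Eq. (S6). Thus

$$
\xi=L_\varepsilon/\Gamma=\varepsilon^{-a/(\beta d_\gamma)+o(1)}=m^{-\nu+o(1)} .
$$

**The critical window.** Let $a>\beta$. The argument for Eq. (S7) shows that the Kato norm of $M$ on the whole annulus is at most $\varepsilon^{a-\beta+o(1)}+o(1)$, which tends to zero.

Write $H=x-2\int GM|\nabla H|$, where $G$ is now the Dirichlet Green function of the cylinder. Its gradient is at most $C$ divided by the distance. Hence $\|\nabla H-\nabla x\|_\infty\le o(1)\|\nabla H\|_\infty$, and $\Phi(0)/\Phi(1)\to1$. By Proposition 1, $T\to1$. This completes part 1.

**Random potentials.** For part 3 we need only a lower bound on $T$. The substitution $\psi\to e^{\lambda\varphi\sigma_2}\psi$ leaves the boundary values unchanged. It removes $A$ from Eq. (3) and replaces $\mathcal M$ by

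$$
\mathcal M_\lambda=e^\sigma(m+\lambda v\sigma_2)\,e^{2\lambda\varphi\sigma_2}.
$$

This matrix is normal, with eigenvalues $e^\sigma(m\pm\lambda v)e^{\pm2\lambda\varphi}$. They have positive real part on a complex rectangle

$$
\Omega=\{|\mathrm{Re}\,\lambda-\tfrac12|<1,\ |\mathrm{Im}\,\lambda|<c\},
$$

where $c$ depends only on the bound for $\varphi$.

Let $(p_*,q_*)$ be the solution constructed in Proposition 1 for $\lambda=0$. For $\lambda\in\Omega$, problem (III) with $g=p_*(1)$ has a unique solution $(p_\lambda,q_\lambda)$, which is analytic in $\lambda$. Define

$$
f(\lambda)=\frac{\langle p_*(0),p_\lambda(0)\rangle}{\|p_*(0)\|\,\|p_*(1)\|}.
$$

By Eq. (S2), $|f|\le1$ on $\Omega$. Also $f(0)^2=\Phi(0)/\Phi(1)$. For real $\lambda$, Eqs. (S2) and (S3) give $T\ge|f(\lambda)|^2/2$.

The function $-\log|f|$ is a nonnegative harmonic function plus a sum of Green functions $G_\Omega(\cdot,w)$ over the zeros $w$ of $f$. The harmonic part obeys the Harnack inequality. Each Green function satisfies

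$$
\int_0^1G_\Omega(\lambda,w)\,d\lambda\le CG_\Omega(0,w).
$$

Indeed, for $w$ near $[0,1]$ the left side is bounded and the right side is bounded below. For other $w$ this is again the Harnack inequality. Therefore

$$
\int_0^1-\log|f(\lambda)|\,d\lambda\le C\log\frac{\Phi(1)}{\Phi(0)} .
$$

By Markov's inequality and Eq. (S9), we have $\Gamma\le\varepsilon^{-(1-a/\beta)/d_\gamma+o(1)}$ outside a set of $\lambda$ of measure $1/\log(1/\varepsilon)$. Together with Eq. (S6), this proves part 3. ∎
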